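\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title[Killing fields and harmonic curvature]{Killing fields on compact four-manifolds with harmonic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known compact Riemannian four-manifolds with harmonic curvature fall into five local types, and it is an open problem whether there are others. We solve this problem for manifolds with any continuous local symmetry: if some open subset carries a nonzero Killing field, or even a nonzero conformal field, then the metric is of one of the five types. Nothing is assumed about the topology or the sign of the scalar curvature. In particular, a new compact example would be nowhere conformal to a product.
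\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold has \emph{harmonic curvature} if $\dv R=0$, or equivalently if its Ricci tensor satisfies the Codazzi equation \cite[Chapter 16]{Besse}. Such a metric has constant scalar curvature $s$ and is real analytic \cite{DG}. In dimension four, Bourguignon \cite{Bou} proved that compact examples with nonzero signature are Einstein, and Derdzinski \cite{D88} constructed non-Einstein ones on sphere bundles over surfaces. Every compact example found so far is covered by the following definition.

\begin{defn}
A four-manifold with harmonic curvature is \emph{standard} if it is locally isometric to one of the following:
\begin{enumerate}
\item an Einstein manifold;
\item a conformally flat manifold of constant scalar curvature;
\item the product of a line and a conformally flat $3$-manifold of constant scalar curvature;
\item a product of two surfaces of constant curvature;
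\item a warped product $(K+k)^{-2}(g_1\times g_2)$, where $g_2$ is a surface metric of constant curvature $k$, and the curvature $K\neq-k$ of the surface metric $g_1$ makes $(K+k)^3+3(K+k)\Delta K-6|dK|^2$ constant.
\end{enumerate}
\end{defn}

The classification problem asks whether all compact four-manifolds with harmonic curvature are standard. The strongest general result is local.

\begin{thm}[{\cite[Lemma 1.1 and Theorem 1.2]{D25}}]\label{thm:D}
Let $(M,g)$ be an oriented four-manifold with harmonic curvature that is not standard. Then $g$ is not locally reducible. On a dense open set, $\Ric$ has four distinct eigenvalues, the Weyl tensors $W^+$ and $W^-$ have the same three distinct eigenvalues, and there are local coordinates that diagonalize $g$, $\Ric$ and the curvature operator.
\end{thm}

This is not vacuous. Derdzinski and Piccione \cite{DP} found complete non-standard metrics with three commuting Killing fields, and asked whether compact examples with simple Ricci eigenvalues exist, apart from reducible and conformally flat ones. For results under further equations or curvature bounds, see \cite{KS,LW}.

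We solve the classification problem for all metrics with a continuous local symmetry.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a compact connected four-manifold with harmonic curvature. If some nonempty open subset of $M$ carries a nonzero Killing field, then $(M,g)$ is standard.
\end{thm}

The field need not extend to $M$, nor be orthogonal to hypersurfaces. The examples of \cite{DP} show that compactness cannot be replaced by completeness.

\begin{cor}\label{cor:main}
Let $(M,g)$ be a compact connected four-manifold with harmonic curvature that is not standard. Then its isometry group is finite, no open subset carries a nonzero conformal vector field, and no open subset is conformal to a Riemannian product. In particular, $g$ is nowhere a warped product.
\end{cor}

The proof studies the points where the four coordinate directions of Theorem \ref{thm:D} degenerate. In Section \ref{sec:web} we show that, away from the zeros of $W$, this happens along \emph{singular surfaces}, each of which has an index, like an umbilic of a surface in $\R^3$. Section \ref{sec:index} proves the following result, in which no symmetry is assumed.

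\begin{thm}\label{thm:index}
A compact non-standard four-manifold with harmonic curvature contains a singular surface of negative index.
\end{thm}

The divergence identity behind it is, in a different notation, the one that Catino and Dameno \cite{CD}, building on Wu \cite{Wu} and LeBrun \cite{LeB}, use when the largest eigenvalue of $W^+$ is simple. Here we follow it through the set where that eigenvalue is not simple.

In Section \ref{sec:killing} we deduce that the local Killing fields are spanned by at most two eigenvector fields of $\Ric$. Section \ref{sec:axis} shows that these fields have no zeros. The last case there leads to an overdetermined system of ordinary differential equations, which Section \ref{sec:ode} proves to have no solution. Fields without zeros are excluded in Section \ref{sec:end} by a second integral formula.

We do not settle the classification problem for metrics with no local symmetry at all. By Theorem \ref{thm:main}, this is the only case that remains.

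\section{The web of a non-standard metric}\label{sec:web}

Until Corollary \ref{cor:main} is proved, $(M,g)$ is compact, connected and non-standard, with harmonic curvature. Passing to a double cover, we assume that it is oriented.

Let $U$ be the set where $W^+$ has three distinct eigenvalues. On $U$ the four coordinate directions are determined by $W$ \cite[Lemma 1.9]{AFG} and are analytic. We call them the \emph{web}. Locally in $U$ we write
\[
g=\sum h_i^2dx_i^2,\qquad e_i=\frac{\partial_i}{h_i},\qquad u_i=\log h_i,\qquad f_{ij}=\partial_iu_j,\qquad F_{ij}=e_iu_j .
\]
Different letters denote different indices, so that $\nabla_{e_j}e_i=F_{ij}e_j$. Let $a_i$ be the eigenvalues of $\frac12(\Ric-\frac s4g)$, let $\sigma_{ij}=\sigma_{kl}$ be those of $W$, and put $c=s/12$. The sectional curvatures are
\begin{equation}\label{gauss}
K_{ij}=\sigma_{ij}+a_i+a_j+c=-\Big(e_iF_{ij}+e_jF_{ji}+F_{ij}^2+F_{ji}^2+\sum_kF_{ki}F_{kj}\Big),
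\end{equation}
and the vanishing of the other components of $R$ means that
\begin{equation}\label{darboux}
\partial_i\partial_ju_k=f_{ij}f_{jk}+f_{ji}f_{ik}-f_{ik}f_{jk}.
\end{equation}
The Codazzi equation and $\dv W=0$ read
\begin{equation}\label{codazzi}
e_ia_j=(a_i-a_j)F_{ij},\qquad e_i\sigma_{ij}=\sum_k(\sigma_{jk}-\sigma_{ij})F_{ik}.
\end{equation}
Since $\sum a_i=0$, they give
\begin{equation}\label{bianchi}
\begin{aligned}
e_iK_{ij}&=\sum_k(K_{jk}-K_{ij})F_{ik},\\
e_kK_{ij}&=(K_{kj}-K_{ij})F_{ki}+(K_{ki}-K_{ij})F_{kj}.
\end{aligned}
\end{equation}

We abbreviate
\[
\alpha=\sigma_{12},\quad p=\sigma_{13}-\sigma_{14},\quad b=a_1+a_2,\quad m=a_1-a_2,\quad n=a_3-a_4,
\]
and $\Omega_{ij}=F_{ij}e_i+F_{ji}e_j+F_{kl}e_k+F_{lk}e_l$. Then \eqref{codazzi} and \eqref{gauss} yield
\begin{equation}\label{grad}
\begin{aligned}
\nabla\alpha&=-\tfrac32\alpha(\Omega_{13}+\Omega_{14})-\tfrac12p(\Omega_{13}-\Omega_{14}),\\
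\nabla p&=-2p\,\Omega_{12}-\tfrac12p(\Omega_{13}+\Omega_{14})-\tfrac32\alpha(\Omega_{13}-\Omega_{14}),
\end{aligned}
\end{equation}
\begin{equation}\label{divO}
\dv(\Omega_{13}-\Omega_{14})=-2p+2\langle\Omega_{12},\Omega_{13}-\Omega_{14}\rangle .
\end{equation}
Finally, the polynomial equations of \cite[Theorem 1.3]{D25}, combined with \eqref{darboux}, say that for every numbering of the frame
\begin{equation}\label{E}
\Big(p\big(\tfrac n2-b\big)+\tfrac32\alpha m\Big)\partial_1\partial_3u_2+\Big(\tfrac32\alpha n+p\big(b+\tfrac m2\big)\Big)\partial_1\partial_3u_4=0 .
\end{equation}

\begin{lem}\label{lem:split}
Let $x\notin U$ and $W_x\ne0$. Number the frame near $x$ so that $\alpha$ is the eigenvalue of $W^\pm$ that is simple at $x$.
\begin{enumerate}
\item The planes $D=\langle e_1,e_2\rangle$ and $D^\perp$ extend analytically, and there are coordinates $(z,w)\in\R^2\times\R^2$ centered at $x$ with $D=\ker dw$ and $D^\perp=\ker dz$.
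\item There is an analytic trace-free endomorphism field $B=B(z)$ of $D$, with coprime entries and no zero for $z\neq0$, whose eigenlines are $e_1,e_2$. Every analytic trace-free endomorphism field of $D$ that is diagonal in $e_1,e_2$ is an analytic multiple of $B$.
\end{enumerate}
There is a similar field $B'(w)$ for $D^\perp$.
\end{lem}

\begin{proof}
The $\alpha$-eigenspace of $W$ is analytic and contains exactly two lines of simple bivectors, which give $D$ and $D^\perp$. These are integrable on $U$, hence everywhere, and (1) follows.

On $U$, the coordinates $x_1,x_2$ are functions of $z$, so the lines $e_1,e_2$ do not depend on $w$. Restrict the trace-free part of $\Ric|_D$ to a generic leaf of $D$, and divide it by the greatest common divisor of its entries. This gives $B$, and coprime germs in two variables have at most an isolated common zero. Any other diagonal field is proportional to $B$ on an open set, hence everywhere. It is a multiple of $B$ by unique factorization.
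\end{proof}

\begin{defn}
If $B(0)=0$, we call $\{z=0\}$ a \emph{singular surface}. Its \emph{index} $\iota\in\frac12\mathbb Z$ is the index at $z=0$ of the line field $e_1$ on a leaf of $D$. The same terms apply to $\{w=0\}$ if $B'(0)=0$.
\end{defn}

Consider a singular surface $\{z=0\}$, near a point where $B'\neq0$, so that $e_3,e_4$ are analytic. Let $\pm\rho(z)$ be the eigenvalues of $B$ on $e_1,e_2$. Apply the lemma to $W(\cdot,e_3,\cdot,e_3)$ and to the second fundamental form of $D$. We obtain analytic functions $\varpi\not\equiv0$, $\tau_3$, $\tau_4$ with
\begin{equation}\label{tau}
p=\varpi\rho,\qquad F_{j1}-F_{j2}=\tau_j\rho\quad(j=3,4).
\end{equation}
On a leaf of $D$ we take $z$ to be a complex isothermal coordinate, and write $Bv=\bar P\bar v$. Then $\rho^2=|P|^2$, the web is $P\,dz^2=\bar P\,d\bar z^2$, and $\iota=-\frac12\deg P$, where $\deg$ is the winding number around $0$.

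\begin{lem}\label{lem:harmonic}
On a generic leaf of $D$, the lowest order part of $\varpi P$ at $z=0$ has the form $c_1z^k+c_2\bar z^k$.
\end{lem}

\begin{proof}
Choose the leaf so that the order $k\ge 1$ of $\varpi B$ is minimal. Since $\rho$ depends only on $z$, the $e_3$ and $e_4$ components of \eqref{grad} express $\tau_3,\tau_4$ as combinations of $\varpi$ and its $w$-derivatives. Hence $\tau_jB$ and $(e_j\tau_j)B$ are $O(|z|^k)$.

The fields $V_j=F_{1j}e_1+F_{2j}e_2=-(\nabla_{e_j}e_j)^D$, $j=3,4$, are analytic. The $D$ component of \eqref{grad} is
\[
\dv_D(\varpi B)=-\tfrac12\varpi B(V_3+V_4)-\tfrac32\alpha(V_3-V_4).
\]
Thus $V_3-V_4=-\frac2{3\alpha}\dv_D(\varpi B)+O(|z|^k)=O(|z|^{k-1})$.

By \eqref{darboux} and \eqref{gauss}, the tensor $\nabla^DV_3+V_3\otimes V_3$ is diagonal, with entries $-K_{i3}-e_3F_{3i}-F_{3i}^2-F_{4i}F_{43}$ for $i=1,2$. The same holds with $3$ and $4$ exchanged. Now $K_{13}-K_{23}-K_{14}+K_{24}=2p$, so the trace-free part of the difference of these two tensors is $O(|z|^k)$. Therefore the trace-free part of $\nabla^D(V_3-V_4)$ is $O(|z|^{k-1})$. Its terms of order $k-2$ say that $\partial_z\partial_{\bar z}$ annihilates the lowest order part of $\varpi P$.
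\end{proof}

\section{Singular surfaces of negative index}\label{sec:index}

On $U$, let $\nu_1>\nu_2>\nu_3$ be the eigenvalues of $W^+$, and let $\Omega_1,\Omega_2,\Omega_3$ be the corresponding fields $\Omega_{ij}$. They do not depend on the numbering of the frame. Put
\[
\psi=\nu_1^{-1/3}(\nu_2-\nu_3),\qquad X=\psi\,(\Omega_2-\Omega_3).
\]
Applying \eqref{grad} and \eqref{divO} with $\alpha=\nu_1$ and $p=\nu_2-\nu_3$, we find $\dv X=-f$, where
\begin{equation}\label{f}
f=2\nu_1^{-1/3}(\nu_2-\nu_3)^2+\tfrac23\nu_1^{-4/3}(\nu_1-\nu_2)(\nu_1-\nu_3)|\Omega_2-\Omega_3|^2>0 .
\end{equation}

The $\Omega_a$ are bounded by the covariant derivatives of the spectral projections of $W$, which are bounded subanalytic functions. In a compact coordinate box, such a function has a uniformly bounded number of intervals of monotonicity on the lines parallel to the axes \cite{DM}. Hence, for every coordinate cube $Q$ of side $\varepsilon$,
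\begin{equation}\label{BV}
\int_{Q\cap U}|\Omega_a|\le C\varepsilon^3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Suppose that all singular surfaces have $\iota\ge0$. Call an open set \emph{good} if
\[
\int\langle X,\nabla\phi\rangle\ge\int f\phi
\]
for all Lipschitz functions $\phi\geq0$ compactly supported in it. The set $U$ is good, and so is any union of good sets. We will show that $M$ is good. For $\phi=1$ this contradicts \eqref{f}.

By Fatou's lemma, a closed null set $E$ can be added to a good set whenever there are cutoffs $\chi_\varepsilon$, vanishing near $E$ and tending to $1$ elsewhere, with $\limsup\int\phi\langle X,\nabla\chi_\varepsilon\rangle\le0$. We use cutoffs at distance $\varepsilon$ from $E$. By \eqref{BV}, isolated points can always be added.

Let $x\notin U$ with $W_x\ne0$, and use the notation of Lemma \ref{lem:split}. The fields $\Omega_{13},\Omega_{14}$ are bounded near $x$, because they consist of components of the second fundamental forms of $D$ and $D^\perp$. If $\alpha>0$, then $|X|\le C\psi\le C'\operatorname{dist}(\cdot,M\setminus U)$, so $x$ has a good neighborhood.

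Assume now that $\alpha<0$, so that $\alpha=\nu_3$. With $\delta=\Omega_{13}-\Omega_{14}$ we have
\[
X=\tfrac12\psi(\Omega_{13}+\Omega_{14}-2\Omega_{12})-\tfrac12\psi\operatorname{sgn}(p)\,\delta ,
\]
and $\psi$ is positive and Lipschitz. Where $B\neq0$ and $B'\neq0$, the frame and $p$ are analytic. Replace $\operatorname{sgn}(p)$ by $\beta_\varepsilon(p)$, with $\beta_\varepsilon$ an increasing function equal to $\pm1$ outside $(-\varepsilon,\varepsilon)$. This adds $-\frac12\psi\beta_\varepsilon'(p)\langle\nabla p,\delta\rangle$ to the divergence. By \eqref{grad}, $\nabla p=\frac32|\alpha|\delta+O(p)$, so the added term is nonpositive up to an error that tends to zero in $L^1$. Thus the set where $B\neq0$ and $B'\ne0$ is good.

Next we add a singular surface $\{z=0\}$, using cutoffs that depend only on $z$. Then $\nabla\chi_\varepsilon$ lies in $D$, and the $D$ component of $X$ is $-\psi(F_{12}e_1+F_{21}e_2)$ plus a bounded field. On a leaf of $D$, up to a bounded term, $F_{12}e_1+F_{21}e_2$ is the rotated gradient of the angle of $e_1$. Its flux through small circles therefore tends to $2\pi\iota$. By \eqref{BV} we may freeze the continuous factors at $z=0$, and we get
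\[
\lim_{\varepsilon\to0}\int\phi\langle X,\nabla\chi_\varepsilon\rangle=-2\pi\iota\int_{\{z=0\}}\phi\psi\le0 .
\]
We treat $\{w=0\}$ in the same way, and then add the point $x$. Hence $\{W\ne0\}$ is good.

It remains to add the analytic set $\{W=0\}$. It has dimension at most two. Indeed, $W$ is closed and coclosed, so if it vanished on a hypersurface with conormal $\nu$, its first nonzero normal derivative would be annihilated by both $\nu\wedge$ and $\iota_\nu$. Thus the support of $\nabla\chi_\varepsilon$ is covered by $O(\varepsilon^{-2})$ cubes of side $\varepsilon$, on which $\psi=O(\varepsilon^{2/3})$. By \eqref{BV}, $\int|X||\nabla\chi_\varepsilon|=O(\varepsilon^{2/3})$.
\end{proof}

\section{Killing fields near a singular surface}\label{sec:killing}

We begin with a statement about webs in the complex plane $\C^2$.

\begin{lem}\label{lem:plane}
Let $P,P^*$ be holomorphic germs at $0\in\C^2$, and let $\Gamma=\{z=\zeta(y)\}$ be a curve through $0$. Suppose that $P=(z-\zeta(y))^\ell P_0$ with $\ell\ge1$, and that
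\[
\ord_0(P_0|_\Gamma)\le\ord_0(P^*|_\Gamma)<\infty .
\]
Let $\xi=\lambda\partial_z+\mu\partial_y$ vanish at $0$ and preserve the equation $P\,dz^2=P^*dy^2$. If the divergence of $\xi$ with respect to some area form $u\,dz\wedge dy$, $u(0)\ne0$, vanishes on $\Gamma$, then $\xi=0$.
\end{lem}

\begin{proof}
Put $t=z-\zeta(y)$. Invariance of the equation means that
\begin{equation}\label{inv}
P\lambda_y=P^*\mu_z,\qquad \ell\,\frac{\xi t}{t}+\xi\log\frac{P_0}{P^*}+2(\lambda_z-\mu_y)=0 .
\end{equation}
Thus $\xi$ is tangent to $\Gamma$. On $\Gamma$ we have $\mu_z=0$, and so $\xi t/t=\lambda_z$ and $\mu_y=\mu'$, where the prime is the $y$-derivative along $\Gamma$. The divergence condition gives $\lambda_z=-\mu'-\mu(\log u)'$ on $\Gamma$. Then \eqref{inv} becomes
\[
(\ell+4)\mu'=\mu\Big(\log\frac{P_0}{P^*u^{\ell+2}}\Big)' .
\]
If $\mu|_\Gamma\not\equiv0$, its order at $0$ would be nonpositive, although $\mu(0)=0$. So $\xi$ vanishes on $\Gamma$.

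If $\xi\neq0$, let $t^j$ be the largest power of $t$ that divides it near a generic point of $\Gamma$. The first equation in \eqref{inv} gives $\mu=O(t^{j+\ell})$. The second then gives $(\ell+2j)\lambda=O(t^{j+1})$, a contradiction.
\end{proof}

\begin{prop}\label{prop:tangent}
Near a generic point of a singular surface $\{z=0\}$ of negative index, every Killing field is tangent to $D^\perp$.
\end{prop}

\begin{proof}
A Killing field preserves $D$ and $D^\perp$, so it has the form $\xi_D(z)+\xi_\perp(w)$. The field $\xi_D$ preserves the planar web, and $\xi_D(0)=0$ because $\iota\neq0$.

Consider the area forms $|\alpha|^{2/3}dA=u(z,w)\,dz^1\wedge dz^2$ on the leaves of $D$. By \eqref{grad} and \eqref{tau},
\[
e_3\log u=F_{31}+F_{32}+\frac{2e_3\alpha}{3\alpha}=-\frac{\varpi\tau_3}{3\alpha}\,\rho^2,
\]
and similarly for $e_4$. The Killing field preserves this family of forms. Hence, on each leaf, the divergence of $\xi_D$ is an analytic multiple of $\rho^2$.

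Fix a generic leaf and complexify it, writing $y$ for $\bar z$ and $P^*$ for $\bar P$. The germs $P,P^*$ are coprime, and $\rho^2=PP^*$. In Lemma \ref{lem:harmonic} we have $|c_1|\ge|c_2|$, since otherwise $\deg P=-k$ and $\iota>0$.

If $c_2\ne0$, the lowest order part of $P$ is a product of $d\geq1$ distinct factors of the form $z-\gamma y$. So $P$ has a simple branch $\Gamma=\{z=\zeta(y)\}$. On it $P_0$ has order $d-1$, while $P^*$ has finite order at least $d$. Lemma \ref{lem:plane} gives $\xi_D=0$.

If $c_2=0$, then $\varpi(0)\ne0$ because $\varpi$ is real, and we may assume that the lowest order part of $P$ is $z^k$. The lowest order part of $\xi_D$ preserves $z^kdz^2=y^kdy^2$, and its Euclidean divergence is divisible by $z^ky^k$. It vanishes by Lemma \ref{lem:plane}, applied with $\Gamma=\{z=0\}$. So again $\xi_D=0$.
\end{proof}

\begin{lem}\label{lem:two}
If a Killing field is tangent to $\langle e_3,e_4\rangle$ on an open subset of $U$, then each of its two components is a Killing field.
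\end{lem}

\begin{proof}
The field preserves the web, so it is $\xi_3(x_3)\partial_3+\xi_4(x_4)\partial_4$. If neither component vanishes identically, then near a generic point we may take it to be $\partial_3+\partial_4$. It annihilates all the $u_i$ and $a_i$. For $i=1,2$ this gives
\[
f_{3i}+f_{4i}=0,\qquad (a_3-a_i)f_{3i}+(a_4-a_i)f_{4i}=0,
\]
so that $f_{3i}=f_{4i}=0$. Applied to $a_3$ it gives $f_{34}+f_{43}=0$. Hence $\partial_3u_3=\partial_3u_4=:\varphi$. If $\varphi\equiv0$, then $\partial_3$ is a Killing field, and we are done.

Suppose that $\varphi\ne0$. By \eqref{grad} and \eqref{darboux},
\[
\partial_3\alpha=0,\qquad\partial_3p=-2p\varphi,\qquad\partial_3f_{i3}=\partial_3f_{i4}=\varphi(f_{i3}-f_{i4})\quad(i=1,2).
\]
Differentiating the formulas \eqref{grad} for $\partial_1\alpha$ and $\partial_2\alpha$ with respect to $x_3$, we get
\[
(p-3\alpha)(f_{13}-f_{14})=0=(p+3\alpha)(f_{23}-f_{24}).
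\]
On $U$ we have $p\ne\pm3\alpha$. So $F_{i3}=F_{i4}$, and then $K_{i3}=K_{i4}$ by \eqref{gauss}. Adding these for $i=1,2$ gives $a_3=a_4$, which contradicts Theorem \ref{thm:D}.
\end{proof}

Local Killing fields of an analytic metric extend to the universal cover $\widetilde M$ \cite{Nom}. Two Killing fields tangent to the same line field are proportional. Theorem \ref{thm:index}, Proposition \ref{prop:tangent}, Lemma \ref{lem:two} and analytic continuation therefore give the following.

\begin{cor}\label{cor:algebra}
The Killing fields of $\widetilde M$ form a space of dimension at most two. It is spanned by fields $\xi$ that satisfy $\xi\wedge\Ric\xi=0$ and $\xi^\flat\wedge d\xi^\flat=0$, and so are tangent to one of the directions of the web.
\end{cor}

\section{Killing fields with zeros}\label{sec:axis}

\begin{prop}\label{prop:axis}
A nonzero field $\xi$ as in Corollary \ref{cor:algebra} has no zeros.
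\end{prop}

Suppose that it has one. Since $d\xi^\flat\wedge d\xi^\flat=0$, the zero set is locally a totally geodesic surface $A$, and the flow rotates the normal planes. By rotation invariance, and since $W^+$ and $W^-$ are isospectral, $W^\pm$ have eigenvalues $\alpha,-\frac\alpha2,-\frac\alpha2$ along $A$, with $\alpha$ corresponding to the normal plane. It follows that the normal bundle of $A$ is flat, and that $R$ is determined along $A$ by $\alpha$ and $\Ric|_{TA}$.

\begin{lem}\label{lem:extend}
\begin{enumerate}
\item Neither $W$ nor $\Ric-\frac s4g$ vanishes on an open subset of $A$.
\item A local Killing field of $A$ that preserves $\alpha$ and $\Ric|_{TA}$ extends to a Killing field of $\widetilde M$.
\end{enumerate}
\end{lem}

\begin{proof}
Use Fermi coordinates $(z,w)$ around $A=\{z=0\}$, built from a parallel normal frame. Let $E(z)$ be a homogeneous polynomial of degree $k\geq1$ with values in algebraic curvature tensors. We claim that $E=0$ if it is rotation invariant, closed and coclosed on flat $\R^4$. Indeed, a closed and coclosed $2$-form of this kind is the real part of $z^kdz\wedge\omega$, with $\omega$ a constant $1$-form in the variables $w$. By the symmetry in pairs, $E$ is the real part of $z^kdz\otimes dz$ times a constant tensor in the variables $w$. This has rotation weight $k+2\ne0$, which proves the claim.

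Both $W$ and the Kulkarni--Nomizu product of $\Ric-\frac s4g$ with $g$ are nonzero, closed and coclosed. If one of them vanished on an open subset of $A$, the claim would apply to its lowest order part in $z$. This proves (1).

For (2), extend the local flow by letting it act on $w$ alone, and let $g'$ be the pullback of $g$ by one of its maps. The metrics $g$ and $g'$ have the same Fermi coordinates, the same $1$-jet along $A$ and the same curvature along $A$. Suppose that $g-g'$ has a nonzero lowest order part $\gamma$, of degree $j\ge2$ in $z$. The linearized curvature $E$ of $\gamma$ is the part of degree $j-2$ of $R-R'$. It vanishes by assumption if $j=2$, and by the claim if $j>2$. But the radial field $Z$ satisfies $\gamma(Z,\cdot)=0$. Hence the tangential, mixed and normal blocks of $E(Z,\cdot,Z,\cdot)$ are those of $-\frac12\gamma$ multiplied by $j(j-1)$, $j^2-1$ and $j(j+1)$, respectively. So $\gamma=0$, and $g'=g$ by analyticity.
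\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:axis}]
\textbf{Expansion along $A$.}
We work near a generic point of $A$. There $\alpha\ne0$, Lemma \ref{lem:split} applies with $A=\{z=0\}$, and $\xi$ is tangent to $D$. Choose $z$ so that the flow acts on it by rotations. Then $x_1=r=|z|$, $x_2=\arg z$ and two functions $x_3,x_4$ of $w$ are coordinates of the web. Invariant functions are even in $r$, so
\begin{gather*}
h_1=h+O(r^2),\qquad u_1-u_2=-\log r+\Lambda r^2+O(r^4),\\
f_{1j}=k_jr+O(r^3),\qquad p=p_0r^2+O(r^4),\qquad m=m_0r^2+O(r^4),
\end{gather*}
for $j=3,4$, with coefficients that are functions on $A$. On $A$, put $F_j=\partial_j\log h$, $\varphi=f_{34}$ and $\tilde\varphi=f_{43}$. The lowest order terms of \eqref{codazzi}, \eqref{grad}, \eqref{gauss} and \eqref{darboux} give
\begin{gather}
\partial_3\alpha=-3\alpha F_3,\quad \partial_3b=(n-2b)F_3,\quad\partial_3n=(2b-n)F_3-2n\varphi,\label{a1}\\
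8p_0=-3\alpha(k_3-k_4),\qquad 8m_0=n(k_3-k_4)-2b(k_3+k_4),\label{a2}\\
K_{13}=-k_3h^{-2}-h^{-1}\nabla^2h(e_3,e_3),\label{a3}\\
\partial_3k_4=\varphi(k_3-k_4)+F_3k_4,\label{a4}\\
4\partial_3\Lambda=\partial_3(k_3-k_4)-2(F_3-\varphi)(k_3-k_4).\label{a5}
\end{gather}
The last one is the $r^2$ term of the formula \eqref{grad} for $\partial_3p$, combined with \eqref{a2}. These equations also hold with $3$ and $4$ exchanged, which changes the signs of $n$ and $p$. In particular $\alpha=\alpha_0h^{-3}$ for a constant $\alpha_0\neq0$, and \eqref{a3} gives
\begin{equation}\label{a6}
h^{-1}\Delta_Ah=\alpha_0h^{-3}-2c-(k_3+k_4)h^{-2}.
\end{equation}
The lowest order part of $\varpi P$ is a multiple of $r^k\bar z/z$, where $k$ is the order of $p$. Lemma \ref{lem:harmonic} forces $k=2$, so $k_3\not\equiv k_4$.

If $n\equiv0$ on $A$, then $b\not\equiv0$ by Lemma \ref{lem:extend}(1). By \eqref{a1}, the functions $h,\alpha,b$ are then constant, so $A$ has constant curvature and all its Killing fields extend. This contradicts Corollary \ref{cor:algebra}. Hence $n\not\equiv0$.

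By \eqref{a2}, equation \eqref{E} takes the form
\begin{equation}\label{a7}
\big(2n+O(r^2)\big)\partial_1\partial_3u_4=\big(bk_4r^2+O(r^4)\big)\partial_1\partial_3u_2 .
\end{equation}
Thus $\partial_3k_4=0$, and likewise $\partial_4k_3=0$. By \eqref{a4} and \eqref{a5},
\begin{equation}\label{a8}
\varphi=-\frac{F_3k_4}{k_3-k_4},\qquad\tilde\varphi=\frac{F_4k_3}{k_3-k_4},\qquad4\partial_j\Lambda=k_j'-2F_jk_j .
\end{equation}
Now \eqref{darboux} gives $\partial_3\partial_4\log h=0$, so that $h=X(x_3)Y(x_4)$. Applied to $u_1-u_2$, it gives
\[
0=\partial_3\partial_4\Lambda=(\varphi-F_3)\partial_4\Lambda+(\tilde\varphi-F_4)\partial_3\Lambda,
\]
that is,
\begin{equation}\label{a9}
F_3k_3k_4'=F_4k_4k_3' .
\end{equation}

\textbf{The function $h$ depends on one variable.}
Suppose that $F_3F_4\ne0$, and use $X,Y$ as coordinates. Call a function \emph{split} if it is the sum of a function of $X$ and a function of $Y$.

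If $k_4\equiv0$, then $\varphi=0$ and $\tilde\varphi=F_4$, so $Y^2h^{-1}\Delta_Ah$ is split. By \eqref{a6}, so is $X^{-3}Y^{-1}$, which is false. The case $k_3\equiv0$ is symmetric. Thus \eqref{a9} gives $k_3=c_3X^{-\nu}$ and $k_4=c_4Y^{-\nu}$, with constants $c_3c_4\neq0$ and $\nu$.

If $\nu=0$, put $\gamma=c_3/(c_3-c_4)\notin\{0,1\}$. By \eqref{a8}, $h_3=Y^\gamma$ and $h_4=X^{1-\gamma}$, up to factors that depend only on $X$ and only on $Y$, respectively. So $X^{2-2\gamma}Y^{2\gamma}$ times the right side of \eqref{a6} is split. The term in $\alpha_0$ forces $\gamma\in\{-\frac12,\frac32\}$. But then $c_3+c_4\ne0$, and the monomial $X^{-2\gamma}Y^{2\gamma-2}$ is not split.

If $\nu\ne0$, then up to such factors $h_3=h_4=\delta:=|c_3Y^\nu-c_4X^\nu|^{1/\nu}$. So $\delta^2$ times the right side of \eqref{a6} is split. Its three terms are homogeneous of degrees $-4$, $2$ and $-2-\nu$. Hence its part of degree $-4$ has the form $C_1X^{-4}+C_2Y^{-4}$. For $\nu=2$ this fails, because that part contains the monomial $X^{-3}Y^{-1}$. For $\nu\ne2$ we get $\alpha_0X\delta^2=C_1+C_2X^4$ at $Y=1$. Take logarithmic derivatives with respect to $\log X$, and let $X^\nu\to0$. The left side tends to $1$, and the right side to $0$ or $4$, a contradiction.

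\textbf{A second Killing field.}
We may therefore assume that $F_4\equiv0$. Then $\tilde\varphi=0$, and $\alpha,b,n,h_3$ do not depend on $x_4$ along $A$. Neither does
\[
K_{14}=-k_4h^{-2}-F_3\varphi h_3^{-2}.
\]
If $k_4'\ne0$, then \eqref{a9} and \eqref{a8} give $\varphi=0$ or $\varphi=F_3$, and the last formula gives $k_4'=0$ after all. So $k_4$ is a constant $\eta$, and $\varphi$ depends only on $x_3$. After reparametrizing $x_4$, Lemma \ref{lem:extend}(2) extends $\partial_4|_A$ to a Killing field. By Corollary \ref{cor:algebra} we may take the extension to be $\partial_4$. From now on nothing depends on $x_4$. We take $x_3$ to be arc length on $A$, denote $\partial_3$ by a prime, and write $F=F_3$.

If $F\equiv0$, then $\varphi=0$, so $A$ is flat and $\alpha,b,n$ are constant. Both translations of $A$ extend, and together with $\xi$ they contradict Corollary \ref{cor:algebra}.

If $\eta=0$, then $\varphi=0$. The function $u_4$ is not constant, since otherwise $\partial_4$ would be parallel. So $u_4=\mathrm{const}+\chi r^k+O(r^{k+2})$, with $k\ge4$ and $\chi\not\equiv0$. By \eqref{gauss}, to lowest order $K_{24}=-k\chi h^{-2}r^{k-2}$ and $K_{14}=(k-1)K_{24}$, while $K_{34}=O(r^k)$. The first equation in \eqref{bianchi}, for $e_1K_{14}$, then gives $k^2(k-2)=0$. This is impossible.

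\textbf{The remaining case.}
Now $\eta\neq0$ and $F\varphi\not\equiv0$. We use $h$ as a variable, and let a dot denote $h\,d/dh$. Put $y=\varphi/F$, and
\begin{equation}\label{defs}
\begin{gathered}
\alpha=\alpha_0h^{-3},\qquad\kappa=\eta h^{-2},\qquad\beta=b/n,\\
G=\tfrac12(n+\alpha)-c-\kappa,\qquad v=\tfrac12(3\alpha+n)-b,\qquad S=2b-n+2ny,\\
\Theta=2v-6G+(\beta-4)\kappa,\qquad T=\dot y/y-2+2y .
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{system}
\dot b=n-2b,\qquad\dot n=2b-n-2ny,\qquad GT=ny-v,\qquad\Theta T=-yS .
\end{equation}
The first two equations are \eqref{a1}. They imply
\begin{equation}\label{vG}
\dot v=-3v-ny,\qquad\dot G=2\kappa-v-ny .
\end{equation}

By \eqref{a8}, $q:=k_3/\eta=1-1/y$, and so $\dot q+2q=T/y$. On $A$, \eqref{gauss} gives
\[
K_{14}=-\kappa-F\varphi,\qquad K_{13}=-\kappa q-F'-F^2,\qquad K_{34}=-\varphi'-\varphi^2,
\]
and also
\[
K_{14}=c-\tfrac12(\alpha+n),\quad K_{13}-K_{14}=n,\quad K_{34}-K_{14}=v,\quad K_{12}-K_{14}=v+2b .
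\]
Hence $F\varphi=G$. Differentiating $q=1-F/\varphi$ gives
\begin{equation}\label{a10}
\varphi(q'+2Fq)=n+(q-1)v,
\end{equation}
which is the third equation in \eqref{system}.

For the fourth, write $u_2=\log(rh)+\mu r^2+O(r^4)$ and $f_{14}=\eta r+\eta_2r^3+O(r^5)$. Equation \eqref{darboux} for $\partial_1\partial_3u_2$ gives $2\mu'=\Lambda'+Fk_3$, so $8\mu'=\eta(q'+2Fq)$ by \eqref{a8}. The $r^3$ term of \eqref{a7} is then
\begin{equation}\label{a11}
8\dot\eta_2=\beta\eta^2T/y .
\end{equation}
We compute the coefficient of $r^2$ in $K_{24}$ in two ways. From $K_{24}=-F_{12}F_{14}-F_{32}F_{34}$, it equals
\[
-h^{-2}(\eta_2-2\Lambda\eta)-(\mu'-k_3F)\varphi .
\]
From the second equation in \eqref{bianchi} and from \eqref{a2}, it equals
\[
\tfrac12\big(m_0-p_0+(v+2b)\eta\big)=\tfrac18\eta\,(vq+3v+6b).
\]
Comparing the two and using \eqref{a10}, we find
\[
8\eta_2=16\Lambda\eta-\eta h^2N,\qquad N=2q(v-4G)+2v+6b+n .
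\]
By \eqref{a8}, $4\dot\Lambda=\eta(T/y-4q)$. By \eqref{vG} and the first three equations in \eqref{system},
\[
\dot N+2N=(2v-6G)T/y-16\kappa q+S .
\]
Substituting these in \eqref{a11} gives $\Theta T=-yS$. Thus \eqref{system} holds, and this contradicts Lemma \ref{lem:ode} below.
\end{proof}

\section{An overdetermined system of ordinary differential equations}\label{sec:ode}

\begin{lem}\label{lem:ode}
Let $\alpha_0\ne0$, $\eta\neq0$ and $c$ be constants. The system \eqref{defs}, \eqref{system} has no local analytic solution $(b,n,y)$ with $nyG\not\equiv0$.
\end{lem}

\begin{proof}
A solution generates a differential field $\mathbb F=\C(h,b,n,y)$. Besides \eqref{vG}, we have
\begin{equation}\label{o1}
\begin{gathered}
\Theta=6c-2b-2n+(2+\beta)\kappa,\qquad\dot\beta=(1+\beta)(1-2\beta)+2\beta y,\\
\dot\Theta=4ny-\kappa(3+3\beta+2\beta^2-2\beta y).
\end{gathered}
\end{equation}
Differentiating the last two equations of \eqref{system} gives
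\begin{align*}
G\dot T&=yS+6ny(1-y)+T(3ny-3G-GT-2\kappa),\\
\Theta\dot T&=\Theta T(T-1)-T\dot\Theta-2ny^2(6-6y+T).
\end{align*}
Eliminating $\dot T$, we obtain
\begin{multline}\label{o2}
\Theta\big[yS+6ny(1-y)+T\big(3ny-2\kappa-2G(1+T)\big)\big]\\+G\big[T\dot\Theta+2ny^2(6-6y+T)\big]=0 .
\end{multline}
Given a valuation of $\mathbb F$, we write $f\prec g$ if $f/g$ lies in the maximal ideal, and $f\preceq g$ if it lies in the valuation ring. We write $f\asymp g$ if $f/g$ is a unit, and $f\approx g$ if $f-g\prec g$.

\textbf{The function $y$ is algebraic over $\C(h)$.}
Suppose that it is not. Then $T\neq0$, since the solutions of $T=0$ are rational in $h$. Take a valuation that is trivial on $\C(h)$ and has $y\prec1$. There are five cases.

(i) \emph{$b,n\preceq1$ and $\Theta\succ1$.} Then $\beta\succ1$, $\Theta\approx\kappa\beta$ and $n\prec1$. By \eqref{system}, $T\prec y$ and $v\prec1$, so $S\approx3\alpha$. After division by $T$, the dominant part of \eqref{o2} is $-\kappa\beta^2(\kappa+2G)$. This cannot cancel, since $\kappa+2G\approx\alpha-2c-\kappa$.

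(ii) \emph{$b,n,\Theta\preceq1$, and $\Theta$ or $G$ is a unit.} Then $\beta\preceq1$. Let $\mathcal A$ be the $\C(h)$-algebra generated by $n,\beta,y$ and the inverse of that unit. It contains $T$ and is closed under the derivation, and $y\mathcal A$ is a proper differential ideal. A minimal prime $\mathfrak p$ over $y\mathcal A$ is also differential, so we may compute in the fraction field of $\mathcal A/\mathfrak p$.

If $\Theta=0$ there, \eqref{o1} gives $3+3\beta+2\beta^2=0$. Then $\beta$ is constant, which contradicts the formula for $\dot\beta$. So $\Theta\ne0$, and hence $T=v=0$ and $S=3\alpha$. Substitute $T=-yS/\Theta$ in \eqref{o2}, divide by $y$, and reduce modulo $\mathfrak p$. The result is
\[
\Theta^2(3\alpha+6n)+6\alpha\Theta(\kappa+G)-3\alpha G\dot\Theta=0 .
\]
Now $a=b+n$ has zero derivative and $n=\frac23a-\alpha$, so this is an identity between rational functions of $h$ over the constants. As $h\to0$, we have $n\sim-\alpha$, $\Theta\sim\kappa$ and $G\sim-\kappa$. The left side is then asymptotic to $-9\alpha\kappa^2$, a contradiction.

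(iii) \emph{$b,n\preceq1$ and $\Theta,G\prec1$.} Again $\beta\preceq1$. If $v\prec1$, then $\beta\approx4$ and $n\approx\frac37\alpha$, so $G\asymp1$. Hence $v\asymp1$, which gives $GT\asymp1$ and $\Theta\prec G$. Dividing \eqref{o2} by $GT$, we get $\dot\Theta\prec1$. So $\beta\approx\beta_0$ for a root $\beta_0$ of $3+3\beta+2\beta^2$. From $G,\Theta\prec1$ we obtain
\[
6c-2(1+\beta_0)(2c+2\kappa-\alpha)+(2+\beta_0)\kappa=0,
\]
which fails at order $h^{-3}$.

(iv) \emph{$n\preceq1\prec b$.} Then $T\succeq b$ and $\Theta\prec1$. Hence $n\approx\kappa/2$, $G\asymp1$ and $T\asymp b$. The term $GT\dot\Theta\asymp b^3$ dominates all others in \eqref{o2}.

(v) \emph{$n\succ1$.} Then $G\approx n/2$. If $\beta\succ1$, then $\Theta T\approx-4b\beta\succ yS$, which is impossible. So $\beta\preceq1$, and \eqref{system} gives $(1+\beta)(2\beta-1)\prec1$.

If $\beta\approx\frac12$, then $\Theta\approx-3n$, $S\prec n$ and $T\prec y$. The term $6ny\Theta$ dominates all others in \eqref{o2}.

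If $\beta\approx-1$, put $\epsilon=1/n$ and $\beta=-1+\frac y2+\delta$. The third equation of \eqref{system} gives $T=3y-3+O(\delta,\epsilon)$. The fourth gives $\Theta/n=-y(1+O(\delta,\epsilon))$, whereas $\Theta/n=-y-2\delta+O(\epsilon)$ by \eqref{o1}. So $\delta\preceq\epsilon$, and
\[
\frac{\Theta}{ny},\quad T,\quad \frac Sn,\quad\frac Gn\qquad\text{differ by $O(\epsilon)$ from}\qquad-1,\quad3y-3,\quad3y-3,\quad\frac12 .
\]
Moreover $\dot\Theta-4ny\approx-2\kappa$. Substitute all this in \eqref{o2} and divide by $n^2$. The terms free of $\epsilon$ cancel. All the others have a factor $y\epsilon$, except the one coming from $GT(\dot\Theta-4ny)$, which is $\approx3\kappa\epsilon$. This is again a contradiction.

\textbf{The functions $b$ and $n$ are algebraic.}
Now $T$ is algebraic, and the third equation of \eqref{system} reads $b=Ln+L_0$, with
\[
L=\tfrac12(T+1)-y,\qquad L_0=T\big(\tfrac\alpha2-c-\kappa\big)+\tfrac32\alpha .
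\]
If $n$ were transcendental, $n(\Theta T+yS)$ would vanish as a polynomial in $n$. If $T=0$, its linear coefficient is $3\alpha y\ne0$. If $T\neq0$, its two lowest coefficients give $L_0=0$ and $\beta=L=-2-6c/\kappa$. Then, as $h\to0$, we have $T\to-3$, $\beta\to-2$, $\dot\beta\to0$ and $y\to1$, which contradicts \eqref{o1}.

\textbf{There is no algebraic solution.}
Expand $b,n,y$ in Puiseux series at $h=0$, and use the order in $h$ as the valuation. Thus $\alpha\succ\kappa\succ1$. Let $j=\ord y$.

If $j<0$, the first two equations of \eqref{system} give $b\approx ny$ and $\ord b=-2$. Then $GT\approx\alpha y\succ ny-v$, which is impossible.

So $y\to y_0$ and $T\to j-2+2y_0$. By the same two equations, $b$ and $n$ have a common order $\ell\in\mathbb Q$, with
\[
\beta\to\frac1{\ell+2},\qquad(\ell+2)(\ell+1+2y_0)=2 .
\]

If $\ell>-3$, the third equation gives $T\to-3$. So $j=0$, $y_0=-\frac12$ and $\ell(\ell+2)=2$, which has no rational root.

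If $\ell<-3$, then $y_0\ne0$, and the third equation gives $\beta\to-\frac12$. So $\ell=-4$ and $y_0=1$. Let $k\in(0,1]$ be the least order among $\beta+\frac12$, $y-1$ and $\alpha/n$, and let $\beta_1,y_1,\alpha_1$ be their coefficients of $h^k$. The last two equations of \eqref{system} and the formula for $\dot\beta$ give
\[
ky_1=2\beta_1-3\alpha_1,\qquad ky_1=2\beta_1,\qquad k\beta_1=3\beta_1-y_1 .
\]
Hence $\alpha_1=0$, so that $k<1$. Then $(k-1)(k-2)y_1=0$, and all three coefficients vanish. This contradicts the choice of $k$.

If $\ell=-3$, then $y_0=0$, $j>0$ and $b\approx-n$. Unless $n\approx-\alpha$, the third equation gives $j-2=-3$, which is false. So $n\approx-\alpha$. Put $\nu=-ny$, which has order $j-3$. By \eqref{vG}, $v\approx\nu/j$. Then \eqref{system} gives
\[
GT\approx-\frac{j+1}{j}\,\nu,\qquad\Theta T\approx-3\nu,
\]
and the definition of $\Theta$ gives
\begin{equation}\label{o3}
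2v+(\beta-4)\kappa=\Theta+6G\approx\frac{9j+6}{j+1}\,G .
\end{equation}
If $j<1$, then $\kappa\prec\nu$, and \eqref{o3} gives $j=-\frac2{11}$. If $j>1$, then $\nu\prec\kappa$ and $\dot G\approx2\kappa$. So $G\approx-\kappa$, and \eqref{o3} gives $j=-\frac14$. If $j=1$, then $G\approx2\nu$ and $\dot G\approx2\kappa$. So $\kappa\approx-2\nu$, and \eqref{o3} gives $12\nu\approx15\nu$. All three are contradictions.
\end{proof}

\section{Killing fields without zeros}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $M$ is not standard. By Corollary \ref{cor:algebra} and Proposition \ref{prop:axis}, $\widetilde M$ has a nowhere vanishing Killing field $\xi$ tangent to one of the directions of the web, which we call $e_2$. Such fields fill at most two lines in the space of Killing fields. After passing to a double cover of $M$, we may thus assume that the deck transformations preserve $\R\xi$.

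We have $F_{2i}=0$ and $F_{i2}=e_i\log|\xi|$. The vector field
\[
Y=\sum_{i\ne2}K_{2i}F_{i2}\,e_i
\]
is the image of $\nabla\log|\xi|$ under the Jacobi operator of $\xi/|\xi|$. So it is smooth and descends to $M$. By \eqref{bianchi} and \eqref{gauss},
\[
\dv Y=\sum_{i\ne2}K_{2i}\Big(e_iF_{i2}+F_{i2}^2+\sum_kF_{ki}F_{k2}\Big)=-\sum_{i\ne2}K_{2i}^2 .
\]
Integrating over $M$, we get $K_{2i}=0$.

By \eqref{gauss} and \eqref{darboux}, the Hessian of $|\xi|$ now vanishes on $\xi^\perp$. A geodesic that starts orthogonal to $\xi$ remains so. Along it, $|\xi|$ is a positive affine function on $\R$, hence constant. Therefore $F_{i2}=0$, and $\xi$ is parallel. So $g$ is locally reducible, which contradicts Theorem \ref{thm:D}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The isometry group is a compact Lie group, and its Lie algebra is trivial by Theorem \ref{thm:main}.

Suppose that $g$ and $e^{2u}g$ both have $\dv W=0$. Then $W(\nabla u,\cdot,\cdot,\cdot)=0$, and in dimension four this forces $\nabla u=0$ wherever $W\ne0$. Hence a local conformal field is homothetic. It extends to a complete homothetic field on $\widetilde M$ \cite[Chapter VI]{KN}. Its flow preserves $\sup|R|$, which is finite and positive, so it is a Killing field and must vanish.

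A metric conformal to a product with a one-dimensional factor has a nonzero conformal field. For a metric conformal to a product of two surfaces, $W^+$ has a repeated eigenvalue \cite[Lemma 5.1]{AFG}, and Theorem \ref{thm:D} excludes this. Finally, every warped product is conformal to a product.
\end{proof}

\end{document}
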